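\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf D}
\newcommand{\ca}{\mathscr A}
\newcommand{\cc}{\mathscr C}
\newcommand{\ce}{\mathscr E}
\newcommand{\cm}{\mathscr M}
\newcommand{\co}{\mathscr O}
\newcommand{\cp}{\mathscr P}
\newcommand{\cx}{\mathscr X}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\holim}{Holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Postnikov convergence and completeness]{Postnikov convergence does not imply Postnikov completeness}
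\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Left-completeness of a derived category has two meanings. One asks that every object be the homotopy limit of its truncations. The other asks, in addition, that every Postnikov tower come from an object. We prove that they are different, and that in an $\infty$-topos the convergence of Postnikov towers does not imply Postnikov completeness. There are counterexamples among sheaves on locales and among sheaves on coherent sites. For derived categories there is also a locally finite counterexample. Finally, the weaker condition can fail only for the reason Neeman found for the additive group.
\end{abstract}

\subjclass[2020]{Primary 18G80, secondary 18F10, 18N60}
\keywords{Derived categories, $t$--structures, Postnikov towers, topoi}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Assumed background}

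We use freely the derived categories of Grothendieck abelian categories, the cohomology of sites \cite{SGA4}, and the basic theory of $\infty$-topoi \cite[Chapter~6]{HTT}. A site is always an ordinary, essentially small category with a topology. A \emph{hypersheaf} is a hypercomplete sheaf of spaces, and an object of a site is denoted by the same letter as its associated hypersheaf.

Connectivity is indexed as in \cite{HTT}. A morphism is $0$-connective if it is an effective epimorphism. For $n\geq1$ it is $n$-connective if and only if it is $0$-connective and its diagonal is $(n-1)$-connective.

\section{The counterexamples}\label{S1}

Let $\ca$ be a Grothendieck abelian category. A \emph{Postnikov tower} in $\D(\ca)$ is a sequence
\[
\cdots\longrightarrow y_2\longrightarrow y_1\longrightarrow y_0
\]
in which $y_n\in\D(\ca)^{\geq-n}$ and $y_{n+1}\to y_n$ is an isomorphism on $H^i$ for $i\geq-n$. The truncations $x^{\geq-n}$ of any object $x$ form such a tower. There are two conditions one might impose.
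\begin{enumerate}[\upshape(a)]
\item $\D(\ca)$ is \emph{left-complete} if $x\to\holim x^{\geq-n}$ is an isomorphism for every $x$.
\item $\D(\ca)$ is \emph{Postnikov complete} if, for every Postnikov tower, the map $\holim_m y_m\to y_n$ is an isomorphism on $H^i$ for $i\geq-n$.
\end{enumerate}
Condition (a) says that the functor of $\infty$-categories $\D(\ca)\to\lim_n\D(\ca)^{\geq-n}$ is fully faithful, and (b) says that it is an equivalence. Both have been called left-completeness: (a) by Neeman \cite{Neeman}, and (b) by Lurie \cite[Subsection~1.2.1]{HA}. The same two conditions make sense for an $\infty$-topos $\cx$. We say that \emph{Postnikov towers converge} in $\cx$ if $F\simeq\lim\tau_{\leq n}F$ for every $F$, and that $\cx$ is \emph{Postnikov complete} if $\cx\simeq\lim\tau_{\leq n}\cx$.

The counterexamples of Morel and Voevodsky \cite[Section~2.1]{MV}, of Neeman \cite{Neeman}, and of Hall, Neeman and Rydh \cite{HNR} already violate the weak condition. The standard sufficient criteria give the strong one. These are a uniform local bound on cohomological dimension \cite{Spaltenstein,HTT}, repleteness \cite{BS,MR}, and more generally a bound on the connectivity lost in a countable product \cite{HA,Antieau,Hall,AB}. The two conditions are kept apart in the literature, for instance by Hall \cite{Hall} and by Anel and Barton \cite{AB}. But we know of no earlier category $\D(\ca)$, and no $\infty$-topos, that satisfies one without the other. We will show that they differ even for the most restricted kinds of topoi.

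All our examples are made from the following linear algebra.

\begin{construction}\label{C:u}
Fix a field $k$. A \emph{$u$-complex} is a complex
\[
M=(M^0\xrightarrow{d}M^1\xrightarrow{d}M^2\xrightarrow{d}\cdots)
\]
of $k$-vector spaces, or of sheaves of $k$-vector spaces, together with a chain map $u:M[1]\to M$. Thus $u$ lowers degree by one, $du+ud=0$, and $M^i=0$ for $i<0$. The $u$-complexes form an abelian category.

We will let $M$ vary, and regard its underlying complex as the value at $M$ of one complex of sheaves $\cm$. Our tower will always be
\begin{equation}\label{E:tower}
\cdots\xrightarrow{\ u\ }\cm[2]\xrightarrow{\ u\ }\cm[1]\xrightarrow{\ u\ }\cm .
\end{equation}
\end{construction}

Here is the main theorem.

\begin{theorem}\label{T:main}
Let $k$ be a countable field. There exist a coherent topos and a locale, each of which has the following properties.
\begin{enumerate}[\upshape(i)]
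\item Every hypersheaf is the limit of its Postnikov tower.
\item For every sheaf of rings $\co$, the derived category of $\co$-modules is left-complete.
\item Neither the $\infty$-topos of hypersheaves, nor the derived category of sheaves of $k$-vector spaces, is Postnikov complete.
\end{enumerate}
On the locale there is a Postnikov tower $(y_n)$ of complexes of sheaves of $k$-vector spaces with $H^0(y_0)\neq0$ and $\holim y_n=0$.
\end{theorem}

If one asks only for an abelian category, there is a much smaller example.

\begin{theorem}\label{T:finite}
Let $k$ be any field, let $\ce$ be the category of finite-dimensional $u$-complexes, and put $\ca=\mathrm{Ind}(\ce^{\mathrm{op}})$. Then $\ca$ is a locally finite Grothendieck category and $\D(\ca)$ is left-complete, but $\D(\ca)$ contains a non-zero Postnikov tower whose homotopy limit is zero.
\end{theorem}

Neeman \cite{Neeman} disproved left-completeness for representations of $\mathbb G_a$ in characteristic $p$ by finding a non-zero class in $H^0(\prod_{i\geq1}A[i])$. To establish left-completeness in our examples, we show that this is the only obstruction.

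\begin{theorem}\label{T:criterion}
For a Grothendieck abelian category $\ca$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\D(\ca)$ is left-complete.
\item $H^0\big(\prod_{i\geq1}A[i]\big)=0$ for every $A\in\ca$.
\item Given $G\in\ca$ and classes $\alpha_i\in\Ext^i(G,A_i)$, one for each $i\geq1$, there is an epimorphism $G'\to G$ that kills every $\alpha_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Anel and Barton \cite{AB} relate Postnikov towers to choice principles, and that point of view explains the examples. Condition (iii) allows countably many independent choices, in increasing degrees. Lifting a section through a tower takes countably many choices, each depending on the one before. So we need a homotopical analogue of Jensen's theorem that countable choice does not imply dependent choice; see \cite[Chapter~8]{Jech}. As in that theorem, we admit only well-founded systems of choices. We cannot admit countable choice in full, because its homotopical form implies that hypersheaves are Postnikov complete \cite{AB}.

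For abstract $t$--structures it is easy to separate (a) from (b). Take the $u$-torsion dg modules over $k[u]$, with $u$ in negative degree, and the tower $k[u]/(u^n)$. Theorem~\ref{T:finite} moves this example into a derived category. A topos is harder, because cohomology classes can be multiplied. We must kill high powers of infinitely many classes of degree one, without killing all the classes themselves. For this we let the $u$-complexes vary over topological spaces, and use a version of the iterated fibrewise joins of Milnor, Schwarz and Ganea.
\end{remark}

\begin{remark}
The coherent topos of Theorem~\ref{T:main} has enough points, by Deligne's theorem. We make no such claim for the locale, and we do not know whether there is an example that is a topological space.
\end{remark}

\section{The criteria}\label{S2}

\begin{lemma}\label{L:efface}
Let $x\in\D(\ca)$.
\begin{enumerate}[\upshape(i)]
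\item $H^0(x)=0$ if and only if every morphism $G\to x$, with $G\in\ca$, is killed by some epimorphism $G'\to G$. It is enough to let $G$ run over a set of generators.
\item If $x\in\D(\ca)^{\leq-i}$ with $i\geq1$, then every morphism $G\to x$ with $G\in\ca$ factors through $A[i]$ for some $A\in\ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $x$ to be K-injective, with degree zero cycles $Z^0$. A morphism $G\to x$ comes from a map $G\to Z^0$. If $H^0(x)=0$, we obtain $G'\to G$ by pulling back the epimorphism $x^{-1}\to Z^0$. Conversely, the condition forces every composite $G\to Z^0\to H^0(x)$ to vanish, so $H^0(x)=0$.

(ii) We may assume that the complex $x$ vanishes in degrees $>-i$. Represent the morphism by a resolution $P\to G$, with $P$ in degrees $\leq0$, and a chain map $P\to x$. The chain map factors through the quotient complex $(\cdots\to P^{-i-1}\to P^{-i})$, whose only cohomology is in degree $-i$.
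\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
The implication (i)$\Rightarrow$(ii) is Neeman's: the homotopy limit of the truncations of $\coprod_{i\geq1}A[i]$ is $\prod_{i\geq1}A[i]$. For (ii)$\Rightarrow$(iii), put $A=\bigoplus A_i$ and apply Lemma~\ref{L:efface}(i).

Assume (iii). The two parts of Lemma~\ref{L:efface} show that $H^0(\prod_{i\geq1}x_i)=0$ whenever $x_i\in\D(\ca)^{\leq-i}$. Hence, for any $x$, the object $\Pi_m=\prod_{n\geq m}x^{<-n}$ has no cohomology in degrees $\geq-m$. The fibre of $x\to\holim x^{\geq-n}$ is $\holim x^{<-n}$, and for every $m$ this is the fibre of an endomorphism of $\Pi_m$. So all its cohomology vanishes.
\end{proof}

For sheaves of spaces we use the following condition on a site.
\begin{enumerate}
\item[(C)] Let $X$ be an object of the site, and for each $n\geq0$ let $F_n\to X$ be an $n$-connective morphism of hypersheaves. Then the morphisms $Y\to X$ in the site that lift to every $F_n$ form a covering sieve.
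\end{enumerate}
The next argument is of the kind used in \cite{AB}.

\begin{lemma}\label{L:C}
A site that satisfies \textup{(C)} has properties \textup{(i)} and \textup{(ii)} of Theorem~\ref{T:main}.
\end{lemma}

\begin{proof}
If $g_n$ is an $(n+m)$-connective morphism for each $n\geq0$, then $\prod g_n$ is $m$-connective. For $m=0$ this follows by applying (C) to the pullbacks of the $g_n$ along a section of the target of $\prod g_n$. The general case follows by induction, since the diagonal of a product is the product of the diagonals.

Let $F$ be a hypersheaf and let $X\to\lim\tau_{\leq n}F$ be a section. The fibre of $F\to\lim\tau_{\leq n}F$ over $X$ is $\lim F_n$, where $F_n=F\times_{\tau_{\leq n}F}X$ is $(n+1)$-connective over $X$. Let $P$ be the fibre product over $X$ of the $F_n$ with $n\geq m$. Then $P\to X$ is $(m+1)$-connective, and $\lim F_n$ is the equalizer of two endomorphisms of $P$ over $X$. Thus $\lim F_n\to P$ is a pullback of the diagonal of $P\to X$, and $\lim F_n\to X$ is $m$-connective. This holds for all $m$, so $\lim F_n\to X$ is an equivalence. This proves (i).

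For an $\co$-module $A$, the sheaf $H^0(\prod_{i\geq1}A[i])$ is associated to the presheaf $X\mapsto\prod_{i\geq1}H^i(X,A)$. A class in $H^i(X,A)$ is a map $X\to K(A,i)$, whose fibre is $(i-1)$-connective over $X$. By (C), every section of the presheaf vanishes locally. Now apply Theorem~\ref{T:criterion}.
\end{proof}

\begin{lemma}\label{L:notPC}
Suppose a site carries a Postnikov tower $(y_n)$ of complexes of sheaves of $k$-vector spaces for which $H^0(\holim y_n)\to H^0(y_0)$ is not an isomorphism. Then it has property \textup{(iii)} of Theorem~\ref{T:main}.
\end{lemma}

\begin{proof}
For the derived category this is the definition. The functor $\Omega^\infty$ from complexes to hypersheaves preserves limits, and $\pi_i\Omega^\infty y=H^{-i}(y)$ for $i\geq0$. Hence $K_n=\Omega^\infty y_n$ satisfies $\tau_{\leq n}K_{n+1}\simeq K_n$, while $\tau_{\leq0}\lim K_n\to K_0$ is not an equivalence.
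\end{proof}

\section{The proof for the locally finite category}\label{S3}

The next lemma is the reason why \eqref{E:tower} is a Postnikov tower. An inclusion $M\subset M'$ of $u$-complexes on a topological space will be called \emph{elementary} if $M'/M$ is the constant sheaf $k$, placed in one degree.

\begin{lemma}\label{L:adjoin}
Let $M$ be a $u$-complex on a topological space, and let $i\geq0$.
\begin{enumerate}[\upshape(i)]
\item If $m$ is a global cocycle of degree $i$, then after an elementary inclusion $m=ue$ for a global cocycle $e$.
\item If $m$ is a global cocycle of degree $i+1$, and $um=db$ for a global section $b$ of $M^{i-1}$, then after an elementary inclusion $m$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M'=M\oplus ke$. In (i), give $e$ degree $i+1$ and set $de=0$, $ue=m$. In (ii), give $e$ degree $i$ and set $de=m$, $ue=-b$; here $b=0$ if $i=0$. In both cases $d^2e=0$ and $(du+ud)e=0$.
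\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
We recall some facts from \cite[Chapitre~II]{Gabriel}. The category $\ca$ is the category of left exact $k$-linear functors from $\ce$ to vector spaces. It is locally finite, and its objects of finite length are the $h_M=\Hom(M,-)$. The exact functors are injective in $\ca$. The reflection from all $k$-linear functors onto $\ca$ is exact, and it annihilates any functor each of whose elements is killed by a monomorphism in $\ce$.

We first show that each $h_M$ has finite projective dimension. Every $u$-complex of vector spaces is a union of finite-dimensional ones, so $\Ext_\ce$ may be computed among all $u$-complexes. Let $T_i$ have a basis element $t_a$ in each degree $a\geq i$, with $d=0$, $ut_i=0$, and $ut_a=t_{a-1}$ for $a>i$. Put $J_0=T_0$. For $i\geq1$ let $J_i=T_i\oplus T_{i-1}$, with the differential that takes $t_a\in T_{i-1}$ to $(-1)^at_{a+1}\in T_i$. Taking the coefficient of $t_i\in T_i$ identifies $\Hom(N,J_i)$ with the dual of $N^i$. Hence $J_i$ is injective. The exact sequences
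\[
0\to T_i\to J_i\to T_{i-1}\to0,\qquad 0\to k[-i]\to T_i\to T_{i+1}\to0
\]
show that the simple object $k[-i]$ has injective dimension at most $i+2$. These are all the simple objects of $\ce$.

So for each $M\in\ce$ there is an $n$ such that $\Ext^j_\ca(h_M,h_N)=\Ext^j_\ce(N,M)$ vanishes for all $j>n$ and all $N$. Since $\ca$ is locally noetherian, $\Ext^j_\ca(h_M,-)$ commutes with filtered colimits, and hence vanishes identically for $j>n$. A morphism $h_M\to\prod_{i\geq1}A[i]$ therefore has only finitely many non-zero components, and is killed by an epimorphism. By Lemma~\ref{L:efface}(i) and Theorem~\ref{T:criterion}, $\D(\ca)$ is left-complete.

The exact functors $M\mapsto M^i$ form a complex $\cm$ of injectives in degrees $\geq0$, with a chain map $u:\cm[1]\to\cm$, and $R\Hom(h_M,\cm)=M$. By Lemma~\ref{L:adjoin}, the map $u:H^{i+1}(\cm)\to H^i(\cm)$ is an isomorphism for $i\geq0$. So \eqref{E:tower} is a non-zero Postnikov tower. Finally,
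\[
R\Hom\big(h_M,\holim\cm[n]\big)=\holim M[n]=0,
\]
because $u$ is nilpotent on $M$. The $h_M$ generate $\ca$, so $\holim\cm[n]=0$.
\end{proof}

\section{The proof for the coherent topos}\label{S4}

From now on $k$ is countable. A \emph{base space} is a spectral space with countably many quasi-compact open subsets, and maps between base spaces are assumed to be spectral. We write $\D(S)$ for the derived category of sheaves of $k$-vector spaces on $S$, and we often omit pullback functors from the notation.

Base spaces are closed under countable limits, and a quasi-compact open subset of a sequential limit comes from a finite stage. For complexes in degrees $\geq0$, cohomology commutes with filtered colimits of complexes and takes sequential limits of base spaces to colimits \cite[Expos\'e~VI, \S5 and \S8]{SGA4}. We refer to these properties as \emph{continuity}.

\begin{construction}\label{C:site}
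An object of the category $\cc$ is a pair $X=(S,M)$. Here $S$ is a base space, and $M$ is a $u$-complex on $S$ whose terms are generated by countably many sections over quasi-compact opens. Equivalently, $M$ has only countably many sections over each quasi-compact open. A morphism $(S',M')\to(S,M)$ is a map $f:S'\to S$ together with a morphism of $u$-complexes $f^*M\to M'$.

The category $\cc$ is essentially small and has finite disjoint unions. It has countable limits: take the limit of the spaces, and the colimit of the pulled back $u$-complexes. A quasi-compact open $V\subset S$ defines an \emph{open subobject} $(V,M|_V)$. Put
\[
\cm(S,M)=\RG(S,M).
\]
Using Godement resolutions, we regard $\cm$ as a complex of presheaves on $\cc$, in degrees $\geq0$, with a chain map $u:\cm[1]\to\cm$.
\end{construction}

Call $X'\to X$ a \emph{descent morphism} if $\cm$ satisfies \v Cech descent along every base change of it. Such morphisms are stable under composition and base change. Moreover, if a composite $X''\to X'\to X$ is a descent morphism then so is $X'\to X$ \cite[Lemma~3.1.2]{LZ}.

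\begin{lemma}\label{L:descent}
The following are descent morphisms:
\begin{enumerate}[\upshape(i)]
\item $\coprod V_i\to X$, for a finite cover by open subobjects;
\item $(S,M')\to(S,M)$, for an inclusion $M\subset M'$;
\item the fibre product over $X$ of countably many descent morphisms to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three classes are stable under base change, and (i) is standard. In (ii), the \v Cech nerve is given by the pushouts $M'\sqcup_M\cdots\sqcup_MM'$. These form a resolution of $M$, as one sees degree by degree on stalks, where the inclusion splits. Part (iii) holds for finite fibre products. The countable case follows by continuity, since totalization commutes with filtered colimits of complexes in degrees $\geq0$.
\end{proof}

By (iii), taking all descent morphisms as covers would give us countable choice. We now select a smaller class.

\begin{defin}\label{D:wf}
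A map of base spaces $f:S'\to S$ is \emph{tame} if, for every map of base spaces $T\to S$, the pullback functor $\D(T)\to\D(S'\times_ST)$ preserves countable products of objects of $\D(T)^{\geq0}$.

The \emph{well-founded} $u$-complexes on $S$ form the smallest class, closed under isomorphism, such that:
\begin{enumerate}[\upshape(W1)]
\item a $u$-complex with $u=0$ is well-founded;
\item an extension of two well-founded $u$-complexes is well-founded;
\item if $Q_0,Q_1,\ldots$ are well-founded, and $\coprod Q_n\to\prod Q_n$ is an isomorphism in $\D(S)$, then $\bigoplus Q_n$ is well-founded.
\end{enumerate}
An object $(S,M)$ of $\cc$ is well-founded if $M$ is.
\end{defin}

Tame maps are stable under composition and base change, and they include the local homeomorphisms.

\begin{lemma}\label{L:wf}
\begin{enumerate}[\upshape(i)]
\item If $Q$ is well-founded on $S$, then $\holim\RG(S,Q)[n]=0$, the limit being taken along $u$.
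\item Let $\Phi$ be an exact $k$-linear functor from sheaves on $S$ to sheaves on $S'$. Suppose that it preserves direct sums, and countable products in $\D^{\geq0}$. Then $\Phi$ preserves well-foundedness. In particular, so does pullback along a tame map.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, the $u$-complexes that satisfy the conclusion are closed under (W1)--(W3). For (W3) in part (i), note that $\RG(S,\bigoplus Q_n)=\prod\RG(S,Q_n)$, and that homotopy limits commute with products.
\end{proof}

\begin{defin}\label{D:cover}
A morphism $(S',M')\to(S,M)$ in $\cc$ is \emph{admissible} if
\begin{enumerate}[\upshape(i)]
\item the map $f:S'\to S$ is tame;
\item the morphism $f^*M\to M'$ is injective;
\item its cokernel $Q$ is well-founded on $S'\times_ST$, for every map of base spaces $T\to S$.
\end{enumerate}
A \emph{cover} is an admissible descent morphism. A finite family $\{X_i\to X\}$ is a \emph{covering family} if $\coprod X_i\to X$ is a cover.
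\end{defin}

Admissible morphisms are stable under base change along any $(T,N)\to(S,M)$. Indeed, a pushout of an injection is injective, and the new cokernel is the pullback of $Q$. They are stable under composition: the cokernel of a composite is an extension of one cokernel by a tame pullback of the other, and this remains so after base change. They are also stable under finite disjoint unions, by (W2) and Lemma~\ref{L:wf}(ii) applied to extension by zero from the summands.

The covering families therefore form a pretopology. Since $\cc$ has finite limits and the covering families are finite, the resulting topos is coherent. Finite open covers are covering families, and elementary inclusions define covers. Finally, by (W2) and Lemma~\ref{L:wf}(ii),
\begin{equation}\label{E:wf}
\text{if $X'\to X$ is admissible and $X$ is well-founded, then so is $X'$.}
\end{equation}

The complex $\cm$ is bounded below, and satisfies \v Cech descent for covering families. It therefore computes the hypercohomology of its sheafification. We denote the sheafification by $\cm$ as well, so that $\RG(X,\cm)=\cm(X)$.

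\begin{prop}\label{P:tower}
On $\cc$, the tower \eqref{E:tower} is a Postnikov tower, and the map $H^0(\holim\cm[n])\to H^0(\cm)$ is not an isomorphism.
\end{prop}

\begin{proof}
After passing to a finite open cover of $S$, a class in $H^i(S,M)$ is represented by a global cocycle. A cocycle whose class is zero likewise becomes a coboundary. So Lemma~\ref{L:adjoin} shows that, for $i\geq0$, the kernel and cokernel of the map of presheaves $u:H^{i+1}(\cm(-))\to H^i(\cm(-))$ are locally zero. Thus \eqref{E:tower} is a Postnikov tower.

Let $X_0=(\mathrm{point},k)$, with $k$ in degree zero. By \eqref{E:wf}, every member $X$ of a covering family of $X_0$ is well-founded. Hence $\RG(X,\holim\cm[n])=0$ by Lemma~\ref{L:wf}(i). It follows that the sheaf $H^0(\holim\cm[n])$ has no non-zero section over $X_0$. But $\cm$ lies in degrees $\geq0$, so the sections of $H^0(\cm)$ over $X_0$ are $H^0(\cm(X_0))=k$.
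\end{proof}

It remains to prove (C). Given morphisms $Z\to X$ and $Y\to X$ in $\cc$, put
\[
C_Z(Y)=\cone\big(\cm(Y)\to\cm(Z\times_XY)\big).
\]
Call $Z\to X$ \emph{$n$-acyclic} if $C_Z(Y)\in\D(k)^{\geq n}$ for every $Y\to X$. This property is stable under base change, and every cover is $0$-acyclic.

Suppose $(S',M')\to(S,M)$ is admissible and $n$-acyclic, with cokernel $Q$, and let $T\to S$ be a map of base spaces. Then
\begin{gather}
\RG(S'\times_ST,Q)\in\D(k)^{\geq n},\label{E:Q}\\
H^i(T,L)\cong H^i(S'\times_ST,L)\quad\text{for $i<n$ and $L\in\D(T)^{\geq0}$.}\label{E:L}
\end{gather}
To see this, we may assume by continuity that $L$ is a countably generated complex in degrees $\geq0$. Take $Y=(T,L)$, with $u=0$ and with the zero morphism from $M$ to $L$. The fibre product is then $(S'\times_ST,L\oplus Q)$, and both assertions follow.

\begin{prop}\label{P:product}
For each $n\geq0$ let $Z_n\to X$ be an $n$-acyclic cover. Then the fibre product $Z$ of all the $Z_n$ over $X$ is a cover of $X$.
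\end{prop}

\begin{proof}
By Lemma~\ref{L:descent}(iii) it is a descent morphism. Write $X=(S,M)$, $Z_n=(S_n,M_n)$ and $Z=(S',M')$, and let $Q_n$ be the cokernel belonging to $Z_n$. On $S'$, the $u$-complex $M'$ is the pushout of all the injections $M\to M_n$. So $M\to M'$ is injective, with cokernel $\bigoplus Q_n$. The hypotheses are stable under base change, so it suffices to check conditions (i) and (iii) of Definition~\ref{D:cover} for $T=S$.

Put $S_{\leq N}=S_0\times_S\cdots\times_SS_N$; this is tame over $S$. Let $V\subset S'$ be a quasi-compact open. For all large $N$, it is the inverse image of a quasi-compact open $V_N\subset S_{\leq N}$. Applying \eqref{E:L} to $Z_{N+1},Z_{N+2},\ldots$ in turn, and using continuity, we obtain
\[
H^i(V_N,L)\cong H^i(V,L)\quad\text{for $i\leq N$ and $L\in\D(S)^{\geq0}$.}
\]
Let $L$ be the product in $\D(S)$ of countably many $L_j\in\D(S)^{\geq0}$, and take $N\geq i$. Then
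\[
H^i(V,L)=H^i(V_N,L)=\prod_jH^i(V_N,L_j)=\prod_jH^i(V,L_j).
\]
As $V$ and $i$ are arbitrary, $S'\to S$ is tame. The same argument applies with $Z_n$ replaced by $X$. After base change to $S_n$, this shows that each projection $S'\to S_n$ is tame. Hence each $Q_n$ is well-founded on $S'$.

Now fix $V$ and $N$ as above. For $n>N$ the open set $V$ imposes no condition on the $n$th coordinate, so $V=S_n\times_ST$ for some base space $T$. By \eqref{E:Q} we have $\RG(V,Q_n)\in\D(k)^{\geq n}$. Therefore
\[
\RG\Big(V,\bigoplus_n Q_n\Big)=\bigoplus_n\RG(V,Q_n)=\prod_n\RG(V,Q_n).
\]
Thus $\coprod Q_n\to\prod Q_n$ is an isomorphism in $\D(S')$, and (W3) applies.
\end{proof}

Next we need a supply of $n$-acyclic covers. They will be double mapping cylinders.

\begin{construction}\label{C:cyl}
Let $A\xleftarrow{a}W\xrightarrow{b}U$ be a diagram in $\cc$ over $X$, and write $A=(S_A,M_A)$, and so on. Let $S_Z$ be the set $S_A\sqcup S_W\sqcup S_U$. Declare $V_A\sqcup V_W\sqcup V_U$ to be open if its three parts are open and
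\[
V_W\supset a^{-1}V_A\cup b^{-1}V_U .
\]
The opens whose three parts are quasi-compact form a countable basis, closed under intersection. The associated constructible topology is the disjoint union of those on the three strata, so it is compact Hausdorff. Hence $S_Z$ is a base space, in which $S_W$ is open and $S_A$ and $S_U$ are closed.

A sheaf on $S_Z$ amounts to three sheaves $N_A,N_W,N_U$ together with maps $a^*N_A\to N_W\leftarrow b^*N_U$. So $M_A,M_W,M_U$ define a $u$-complex $M_Z$. We call $Z=(S_Z,M_Z)$ the \emph{cylinder} of the diagram. It is an object of $\cc$ over $X$.

The cylinder is the union of the open subobjects $Z_A$ and $Z_U$ supported on $S_A\sqcup S_W$ and on $S_W\sqcup S_U$. Their intersection is $W$. There are retractions $r_A:Z_A\to A$ and $r_U:Z_U\to U$ that extend $a$ and $b$. The topology of $S_Z$ is generated by the opens of $S_W$ and the inverse images of opens under $r_A$ and $r_U$. From this description, the construction commutes with base change along any $Y\to X$.
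\end{construction}

\begin{lemma}\label{L:cyl}
In Construction~\ref{C:cyl} we have
\[
\cm(Z)\simeq\fib\big(\cm(A)\oplus\cm(U)\to\cm(W)\big).
\]
If $A$, $W$ and $U$ are covers of $X$, then so is $Z$.
\end{lemma}

\begin{proof}
For $V\subset S_A$ open, $r_A^{-1}V$ is the smallest open subset of $S_Z$ that contains $V$. Hence $(r_A)_*$ is the exact functor of restriction to $S_A$, and $\cm(Z_A)\simeq\cm(A)$. The same holds for $U$, and the formula is the Mayer--Vietoris triangle.

Restriction to an open subset and derived pushforward both preserve products. By the previous paragraph, so does restriction from $S_Z$ to each of its three strata. These three restrictions jointly detect isomorphisms. Thus products in $\D(S_Z)^{\geq0}$ are computed stratum by stratum, and the same is true after any base change.

Now assume that $A$, $W$ and $U$ are covers of $X=(S,M)$. What we have just shown implies that $S_Z\to S$ is tame. It also implies that extension by zero from a stratum satisfies the hypotheses of Lemma~\ref{L:wf}(ii). The morphism $M\to M_Z$ is injective, because it is injective on each stratum. Its cokernel has a finite filtration, whose quotients are the extensions by zero of the cokernels belonging to $W$, $A$ and $U$. So it is well-founded, also after base change, and $Z\to X$ is admissible. It is a descent morphism because $U\to X$ factors through it.
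\end{proof}

\begin{lemma}\label{L:join}
Let $n\geq1$. Let $U\to X$ be a cover, and let $A\to X$ and $W\to A\times_XU$ be $(n-1)$-acyclic covers. Then the cylinder $Z$ of $A\leftarrow W\to U$ is an $n$-acyclic cover of $X$.
\end{lemma}

\begin{proof}
Put $B=A\times_XU$. By Lemma~\ref{L:cyl}, $Z$ is a cover and $C_Z$ is the fibre of the composite $C_A\oplus C_U\to C_B\to C_W$. So there is a triangle
\[
\fib(C_A\oplus C_U\to C_B)\longrightarrow C_Z\longrightarrow\cone(C_B\to C_W)[-1].
\]
The last term takes values in $\D(k)^{\geq n}$, because $W\to B$ is $(n-1)$-acyclic.

The cone of $C_U(Y)\to C_B(Y)$ is $C_A(U\times_XY)$. So the value at $Y$ of the first term is the fibre of
\[
C_A(Y)\longrightarrow C_A(U\times_XY).
\]
The functor $C_A$ takes values in $\D(k)^{\geq n-1}$, and it satisfies \v Cech descent along $U\times_XY\to Y$. Hence the displayed map is injective on $H^{n-1}$, and its fibre lies in $\D(k)^{\geq n}$.
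\end{proof}

\begin{prop}\label{P:section}
Let $X\in\cc$, and let $F\to X$ be an $n$-connective morphism of hypersheaves. Then some $n$-acyclic cover $Z\to X$ lifts to $F$.
\end{prop}

\begin{proof}
For $n=0$, take the disjoint union of a covering family whose members lift to $F$.

Let $n\geq1$. By induction there are an $(n-1)$-acyclic cover $A\to X$ with a lift $s:A\to F$, and a cover $U\to X$ with a lift $t:U\to F$. Pull back the diagonal of $F\to X$ along
\[
s\times t:A\times_XU\longrightarrow F\times_XF .
\]
The result is $(n-1)$-connective over $A\times_XU$. By induction again, there is an $(n-1)$-acyclic cover $W\to A\times_XU$ on which $s$ and $t$ are homotopic over $X$.

The cylinder $Z$ of $A\leftarrow W\to U$ is an $n$-acyclic cover, by Lemma~\ref{L:join}. As a hypersheaf it is the union of the subobjects $Z_A$ and $Z_U$, and hence their pushout along $W$. So $sr_A$, $tr_U$ and the homotopy on $W$ define a lift $Z\to F$.
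\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for the coherent topos]
Suppose we are given $n$-connective morphisms $F_n\to X$. By Proposition~\ref{P:section} there are $n$-acyclic covers $Z_n\to X$ that lift to $F_n$. Their fibre product lifts to every $F_n$, and it is a cover by Proposition~\ref{P:product}. So $\cc$ satisfies (C), and Lemma~\ref{L:C} gives (i) and (ii). Proposition~\ref{P:tower} and Lemma~\ref{L:notPC} give (iii).
\end{proof}

\section{The proof for the locale}\label{S5}

We turn $\cc$ into a preordered set by giving names to the coordinates on its objects. This is a variant of the partial enumerations of Joyal and Tierney \cite{JT}, whose acyclicity was exploited by Joyal and Moerdijk \cite{JM}.

For $X=(S,M)$, let $O(X)$ be the countable set of pairs $(V,m)$, with $V\subset S$ a quasi-compact open and $m\in\bigoplus_iM^i(V)$. Then $O$ is a faithful contravariant functor on $\cc$. For an open subobject $V\subset X$ we have $O(V)\subset O(X)$, and restriction is a retraction onto $O(V)$.

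\begin{construction}\label{C:locale}
A \emph{labelled object} $p$ consists of a well-founded object $X_p\in\cc$, a countable set $D_p\subset\omega_1$ of labels, and a function $e_p:D_p\to O(X_p)$. We require that a morphism $Y\to X_p$ in $\cc$ be determined by the composite $D_p\to O(Y)$. This is automatic if $e_p$ is surjective.

Write $q\leq p$ if $D_p\subset D_q$ and there is a morphism $X_q\to X_p$, necessarily unique, that pulls $e_p$ back to $e_q|_{D_p}$. This defines a preordered set $\cp$, with a functor $p\mapsto X_p$ to $\cc$. If $E\subset\omega_1$ is countable, we say that $q\leq p$ \emph{avoids} $E$ when $D_q\cap E\subset D_p$. There are three basic operations.
\begin{enumerate}[\upshape(L1)]
\item If $X$ is well-founded and $D\subset\omega_1$ is countable, any function $D\to O(X)$ extends to a labelling whose additional labels lie outside a given countable set. In particular, by \eqref{E:wf}, every admissible morphism to $X_p$ comes from some $q\leq p$ avoiding $E$.
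\item Let $q_n\leq p$ be countably many elements for which the sets $D_{q_n}\setminus D_p$ are disjoint. If the fibre product of the $X_{q_n}$ over $X_p$ is well-founded, then it is labelled by $\bigcup D_{q_n}$. This gives a meet $\bigwedge q_n$.
\item For an open subobject $V\subset X_p$, restricting $e_p$ defines $p|_V\leq p$ with the same set of labels. The meet of $p|_V$ and $p|_{V'}$ is $p|_{V\cap V'}$.
\end{enumerate}
Declare a sieve $R$ on $p$ to be covering if, for every countable $E\subset\omega_1$, it contains finitely many $q_i\leq p$ that avoid $E$ and for which $\{X_{q_i}\to X_p\}$ is a covering family.
\end{construction}

This is a topology. The maximal sieve covers, and transitivity is immediate. For stability under restriction to $p'\leq p$, choose the $q_i$ to avoid $E\cup D_{p'}$, and use the meets $q_i\wedge p'$. These exist by \eqref{E:wf} and (L2). Since $\cp$ is a preordered set, its topos of sheaves is the topos of sheaves on a locale. Note that a finite open cover of $X_p$ gives a cover of $p$, by (L3).

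\begin{lemma}\label{L:colim}
If $R$ is a covering sieve on $p$, then $\colim_{q\in R}X_q\to X_p$ is an equivalence of hypersheaves on $\cc$.
\end{lemma}

\begin{proof}
Write $K$ for the colimit. For a countable set $E\supset D_p$, let $R_E$ consist of the $q\in R$ with $D_q\subset E$, and let $K_E$ be the colimit over $R_E$. Then $K$ is the filtered colimit of the $K_E$.

By Deligne's theorem \cite[Expos\'e~VI, \S9]{SGA4} we may argue on stalks. Fix a point of the topos and an element $\xi$ of the stalk of $X_p$. Write $K(\xi)$ and $K_E(\xi)$ for the fibres over $\xi$ of the stalks of $K$ and $K_E$. It suffices to show that $K(\xi)$ is non-empty and that each $K_E(\xi)\to K(\xi)$ is null-homotopic.

Since $R$ covers, there is an $r\in R$ avoiding $E$ such that $\xi$ lifts to an element $\xi'$ of the stalk of $X_r$. In particular $K(\xi)$ is non-empty. We have a functor $q\mapsto q\wedge r$ from $R_E$ to $R$, with $q\geq q\wedge r\leq r$. Therefore the map
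\[
K_E\times_{X_p}X_r=\colim_{q\in R_E}X_{q\wedge r}\longrightarrow K
\]
is homotopic over $X_p$ both to the composite through $K_E$ and to the composite through $X_r$. Restricting to $K_E(\xi)\times\{\xi'\}$ gives the null-homotopy.
\end{proof}

\begin{lemma}\label{L:labelled}
Let $F\to p$ be an $n$-connective morphism of hypersheaves on $\cp$, and let $E\subset\omega_1$ be countable. There is a $q\leq p$, avoiding $E$, that lifts to $F$ and for which $X_q\to X_p$ is an $n$-acyclic cover.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{P:section}, keeping track of labels.

Let $n=0$. There are finitely many $q_i\leq p$, avoiding $E$ and lifting to $F$, such that $Z=\coprod X_{q_i}$ is a cover of $X_p$. Define a function $D_p\cup\bigcup D_{q_i}\to O(Z)$ whose restriction to the $i$th summand extends $e_{q_i}$. By (L1), extend it to a labelled object $q\leq p$ avoiding $E$. The hypersheaf $q$ is the disjoint union of its restrictions to the summands, and these lie below the $q_i$. So $q$ lifts to $F$.

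Let $n\geq1$. By induction, choose $q_A\leq p$ avoiding $E$ and lifting to $F$, with $A=X_{q_A}$ an $(n-1)$-acyclic cover of $X_p$. Then choose $q_U\leq p$ avoiding $E\cup D_{q_A}$ and lifting to $F$, with $U=X_{q_U}$ a cover of $X_p$. By induction again, there is a $q_W\leq q_A\wedge q_U$ avoiding $E$, on which the two lifts are homotopic, with $W=X_{q_W}$ an $(n-1)$-acyclic cover of $A\times_{X_p}U$. The cylinder $Z$ is an $n$-acyclic cover of $X_p$, by Lemma~\ref{L:join}.

Define a function $D_{q_W}\to O(Z)$ as follows.
\begin{itemize}
\item On $D_p$, pull back $e_p$.
\item On $D_{q_A}\setminus D_p$, pull back $e_{q_A}$ to $O(Z_A)\subset O(Z)$.
\item On $D_{q_U}\setminus D_p$, pull back $e_{q_U}$ to $O(Z_U)\subset O(Z)$.
\item On the remaining labels, use $e_{q_W}$ and the inclusion $O(W)\subset O(Z)$.
\end{itemize}
By (L1), extend it to a labelled object $q\leq p$ avoiding $E$. Then
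\[
q|_{Z_A}\leq q_A,\qquad q|_{Z_U}\leq q_U,\qquad q|_W\leq q_W .
\]
By (L3), the hypersheaf $q$ is the pushout of $q|_{Z_A}$ and $q|_{Z_U}$ along $q|_W$. Hence it lifts to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for the locale]
Suppose we are given $n$-connective morphisms $F_n\to p$ and a countable set $E$. Using Lemma~\ref{L:labelled}, choose recursively elements $q_n\leq p$ that lift to $F_n$, that avoid $E\cup\bigcup_{m<n}D_{q_m}$, and for which $X_{q_n}\to X_p$ is an $n$-acyclic cover. By Proposition~\ref{P:product}, the fibre product of the $X_{q_n}$ is a cover of $X_p$. By \eqref{E:wf} and (L2) the meet $\bigwedge q_n$ exists. It avoids $E$ and lifts to every $F_n$. As $E$ was arbitrary, $\cp$ satisfies (C), and Lemma~\ref{L:C} gives (i) and (ii).

Let $\cm'$ be the complex of presheaves $p\mapsto\cm(X_p)$. By Lemma~\ref{L:colim} it satisfies descent for every covering sieve. It lies in degrees $\geq0$, so its sheafification has $\RG(p,\cm')=\cm(X_p)$.

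By (L1), a presheaf on $\cc$ that is locally zero remains so when pulled back to $\cp$. Proposition~\ref{P:tower} therefore shows that the $y_n=\cm'[n]$ form a Postnikov tower. If $X_p=(\mathrm{point},k)$, then the sections of $H^0(y_0)$ over $p$ are $k$, so $H^0(y_0)\neq0$. On the other hand, every $X_p$ is well-founded, and Lemma~\ref{L:wf}(i) gives
\[
\RG(p,\holim y_n)=\holim\cm(X_p)[n]=0
\]
for all $p$. Thus $\holim y_n=0$, and (iii) follows from Lemma~\ref{L:notPC}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Anel and R.~Barton, \emph{Choice axioms and Postnikov completeness}, arXiv:2403.19772.

\bibitem{Antieau}
B.~Antieau, \emph{On the uniqueness of infinity-categorical enhancements of triangulated categories}, arXiv:1812.01526.

\bibitem{SGA4}
M.~Artin, A.~Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA~4), Lecture Notes in Math., vols.~269, 270, 305, Springer, 1972--73.

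\bibitem{BS}
B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem{Gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Hall}
J.~Hall, \emph{Further remarks on derived categories of algebraic stacks}, arXiv:2205.09312.

\bibitem{HNR}
J.~Hall, A.~Neeman and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111.

\bibitem{Jech}
T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.

\bibitem{JM}
A.~Joyal and I.~Moerdijk, \emph{Toposes are cohomologically equivalent to spaces}, Amer. J. Math. \textbf{112} (1990), 87--95.

\bibitem{JT}
A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.

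\bibitem{LZ}
Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton Univ. Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's web page.

\bibitem{MR}
S.~Mondal and E.~Reinecke, \emph{On Postnikov completeness for replete topoi}, arXiv:2210.14146.

\bibitem{MV}
F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Neeman}
A.~Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

\bibitem{Spaltenstein}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\end{thebibliography}

\end{document}
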